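\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\dot{H}^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1. #2}\ }

\title[Sharp Global Compactness on the line]
{A sharp Global Compactness result for Palais-Smale sequences in fractional Sobolev spaces on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35B33, 35B53, 35J61}
\keywords{Global compactness, fractional Sobolev spaces, critical exponent, sign-changing solutions, Liouville theorem.}

\begin{document}

\begin{abstract}
We prove that, for every $0<s<1/2$, a Palais-Smale sequence for the critical functional in $\Hs$ on an interval can lose compactness only through finitely many standard bubbles, taken with either sign. Neither half-line profiles nor sign-changing profiles occur, and the energy lost is an integer multiple of an explicit constant. The proof rests on a classification of all finite energy solutions of the limiting problems. In dimension $N\geq2$ we rule out the half-space profiles which are conformally radial, provided $\min\{s,N/2-s\}\leq 2$.
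\end{abstract}

\maketitle

\section{Introduction}

The global compactness theorem of M.~Struwe \cite{Str84} reduces the failure of the Palais-Smale condition for critical problems in $H^1_0$ to the solutions of a limiting equation in the entire space. Palatucci and Pisante \cite{PP15} extended it to every order $0<s<N/2$. In their result the profiles solve a limiting equation either in the entire space or in a half-space, and they are not otherwise identified. In this note we determine all the profiles in dimension one.

For $0<s<N/2$ and an open set $D\subset\R^N$, let $\Hs(D)$ be the completion of $C_0^\infty(D)$ with respect to
\[
\|u\|_{\Hs}^2=\int_{\R^N}|\xi|^{2s}|\hat u(\xi)|^2\dd\xi ,
\]
and let $2^*=2N/(N-2s)$. Given a smooth bounded domain $\Omega$ and $\lambda\in\R$, the critical points of
\[
\E(u)=\frac12\|u\|_{\Hs}^2-\frac\lambda2\int_\Omega u^2\dd x-\frac1{2^*}\int_\Omega|u|^{2^*}\dd x
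\]
are the solutions $u\in\Hs(\Omega)$ of
\begin{equation}\label{pb}
(-\Delta)^su-\lambda u=|u|^{2^*-2}u\quad\text{in }(\Hs(\Omega))'.\tag{P$_\lambda$}
\end{equation}
We call $\{u_n\}\subset\Hs(\Omega)$ a \emph{Palais-Smale sequence} if $\sup_n\E(u_n)<\infty$ and $d\E(u_n)\to0$ in $(\Hs(\Omega))'$. The limiting problem in an open set $D$ is
\begin{equation}\label{pb0}
u\in\Hs(D),\qquad(-\Delta)^su=|u|^{2^*-2}u\quad\text{in }(\Hs(D))'.\tag{P$_0$}
\end{equation}
Its solutions are the critical points of $\E^*(u)=\frac12\|u\|^2_{\Hs}-\frac1{2^*}\int|u|^{2^*}\dd x$ on $\Hs(D)$. Both terms of $\E^*$ are invariant under the scaling
\[
u_{x_0,\eta}(x):=\eta^{\frac{2s-N}2}u\Big(\frac{x-x_0}\eta\Big),\qquad x_0\in\R^N,\ \eta>0 .
\]

Positive solutions of \eqref{pb0} are well understood. In $\R^N$ they were classified in \cite{CLO06,Li04}, and for $0<s<1$ there are none in half-spaces or in smooth bounded star-shaped domains \cite{FW12,RS14}. The difficulty lies with solutions that change sign. For $s=1$ the Pohozaev identity and unique continuation exclude them from half-spaces, but for non-integer $s$ the second ingredient is missing, as observed in \cite{PP15}. Their nonexistence in star-shaped domains is stated as an open problem in \cite{RS14}. Their nonexistence in half-spaces is taken as a hypothesis, called (NA), in the global compactness theorem of Brasco, Squassina and Yang \cite{BSY18}. In the entire space, sign-changing solutions do exist when $N\geq3$ and $0<s\leq1$ \cite{Din86,Fan14}, and also when $N=2$ and $s=1/2$ \cite{CFG26}. Thus even Struwe's theorem does not provide an explicit list of profiles.

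For $N=1$ the list turns out to be as short as possible. Define the standard bubble
\[
W(x)=\kappa_s(1+x^2)^{-\frac{1-2s}2},\qquad \kappa_s^{\,2^*-2}=4^s\,\frac{\Gamma(\frac12+s)}{\Gamma(\frac12-s)} .
\]
It solves \eqref{pb0} in $\R$, and its energy is
\[
c_*:=\E^*(W)=s\int_\R W^{2^*}\dd x=2\pi s\left(\frac{\Gamma(\frac12+s)}{\Gamma(\frac12-s)}\right)^{\frac1{2s}}.
\]

\begin{theorem}\label{main}
Let $N=1$, $0<s<1/2$, $\lambda\in\R$, and let $\Omega$ be a bounded open interval. Let $\{u_n\}$ be a Palais-Smale sequence for $\E$. Then there exist a solution $u^{(0)}$ of \eqref{pb}, an integer $J\geq0$ and, for $1\leq j\leq J$, signs $\epsilon_j\in\{-1,1\}$, points $x_n^{(j)}\in\Omega$ and positive numbers $\lambda_n^{(j)}\to0$ such that, along a subsequence,
\begin{gather}
u_n=u^{(0)}+\sum_{j=1}^J\epsilon_jW_{x_n^{(j)},\lambda_n^{(j)}}+o(1)\quad\text{in }\Hs(\R),\label{dec}\\
\left|\log\frac{\lambda_n^{(i)}}{\lambda_n^{(j)}}\right|+\frac{|x_n^{(i)}-x_n^{(j)}|}{\lambda_n^{(i)}}\to\infty\quad\text{for }i\neq j,\label{orth}\\
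\frac{\dist(x_n^{(j)},\R\setminus\Omega)}{\lambda_n^{(j)}}\to\infty\quad\text{for every }j,\label{far}\\
\E(u_n)\to\E(u^{(0)})+Jc_*.\label{level}
\end{gather}
Conversely, take any solution $u^{(0)}$ of \eqref{pb}, any signs $\epsilon_j$, and any parameters with $\lambda_n^{(j)}\to0$ satisfying \eqref{orth} and \eqref{far}. Then there is a Palais-Smale sequence satisfying \eqref{dec} and \eqref{level}.

In particular, the Palais-Smale condition fails at the level $c$ if and only if $c=\E(u^{(0)})+Jc_*$ for some solution $u^{(0)}$ of \eqref{pb} and some $J\geq1$. For $\lambda=0$ these levels are exactly $c_*,2c_*,3c_*,\dots$
\end{theorem}

The heart of the matter is the following classification, in which no sign or symmetry is assumed. For $N=1$ it answers the question in \cite{RS14}, and it verifies hypothesis (NA) of \cite{BSY18} for the operator $(-\Delta)^s$.

\begin{theorem}\label{class}
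Let $N=1$ and $0<s<1/2$, and let $u$ be a solution of \eqref{pb0} in $D$.
\begin{itemize}
\item[(i)] If $D=\R$, then $u=0$ or $u=\pm W_{x_0,\eta}$ for some $x_0\in\R$ and $\eta>0$.
\item[(ii)] If $D$ is a half-line or a bounded interval, then $u=0$.
\end{itemize}
\end{theorem}

In any dimension, a Kelvin transform turns \eqref{pb0} in a half-space into \eqref{pb0} in a ball. Our last result therefore excludes the most symmetric half-space profiles. For integer $s$ such a statement is due to Lazzo and Schmidt \cite{LS08}. For non-integer $s$ it appears to be new, even when $0<s<1$.

\begin{theorem}\label{radial}
Let $N\geq2$ and $0<s<N/2$, and assume that $\min\{s,N/2-s\}\leq2$, which is always the case if $N\leq8$. Then \eqref{pb0} has no nontrivial radial solution in the unit ball.
\end{theorem}

To pass from Theorem~\ref{class} to Theorem~\ref{main} we use \cite[Theorem~1.1]{PP15}, which is based on the profile decomposition of P.~G\'erard \cite{Ger98}. We recall the part we need.

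\begin{theorem}[Palatucci and Pisante]\label{PP}
Let $N\geq1$ and $0<s<N/2$, let $\Omega$ be a smooth bounded domain, and let $\{u_n\}$ be a Palais-Smale sequence for $\E$. Then there are a solution $u^{(0)}$ of \eqref{pb}, nontrivial solutions $u^{(1)},\dots,u^{(J)}$ of \eqref{pb0}, $J\geq0$, each in $\R^N$ or in a half-space, and parameters $x_n^{(j)}\in\Omega$, $\lambda_n^{(j)}\to0$ satisfying \eqref{orth}, such that along a subsequence
\[
u_n=u^{(0)}+\sum_{j=1}^J\big(u^{(j)}\big)_{x_n^{(j)},\lambda_n^{(j)}}+o(1)\ \text{ in }\Hs(\R^N),\qquad
\E(u_n)\to\E(u^{(0)})+\sum_{j=1}^J\E^*(u^{(j)}),
\]
and $(\lambda_n^{(j)})^{\frac{N-2s}2}u_n(x_n^{(j)}+\lambda_n^{(j)}\,\cdot\,)\rightharpoonup u^{(j)}$ in $\Hs(\R^N)$ for $1\leq j\leq J$.
\end{theorem}

The proof of Theorem~\ref{class} does not use unique continuation. Suppose that a solution vanishes at an interior point, and send that point to infinity by a Kelvin transform. The transformed solution is the Riesz potential of a rapidly decaying density $\rho$ with zero mean. This decay allows us to perform an inner variation along a \emph{cubic} vector field, which gives
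\[
\iint\rho(x)\rho(y)\,|x-y|^{1+2s}\dd x\dd y=0 .
\]
Since $1+2s<2$, this quadratic form is negative definite on densities with zero mean, and so $\rho=0$. Hence nontrivial solutions have a strict sign, and the known results apply.

Pohozaev identities for $(-\Delta)^s$ along general vector fields were obtained by Djitte, Fall and Weth \cite{DFW24}, and Step~4 in Section~\ref{sec-class} is a version of theirs for the Riesz kernel. Multipliers which act through their third derivative go back to the three-dimensional radial argument of Brezis and Nirenberg \cite{BN83}. The new point is that an interior zero makes the cubic field admissible and the resulting form definite. Theorem~\ref{radial} follows the same principle, with the vector field $|x|^{2\sigma}x$ and the Mellin transform.

We do not settle the half-space problem for $N\geq2$ and $s\neq1$ without symmetry. In these dimensions a vector field which is not conformal produces a principal term of indefinite sign, so our argument does not carry over.

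\section{Proof of the sharp Global Compactness}

In this section $N=1$ and $0<s<1/2$. We write $(\cdot,\cdot)$ for the scalar product of $\Hs(\R)$, and we set
\[
\beta=1-2s,\qquad q=2^*=\frac2\beta,\qquad q'=\frac2{1+2s},\qquad f(t)=|t|^{q-2}t .
\]
Recall that $\|u\|^2_{\Hs}=\frac{C_s}2\iint|u(x)-u(y)|^2|x-y|^{-1-2s}\dd x\dd y$ for some $C_s>0$. Let $G(x)=\gamma_s|x|^{-\beta}$, with $\gamma_s>0$, be the fundamental solution of $(-\Delta)^s$. We shall use four standard facts.

\smallskip
(a) \emph{Hardy-Littlewood-Sobolev inequality.} Convolution with $G$ is bounded from $L^m$ to $L^r$ if $1<m<r<\infty$ and $1/m=1/r+2s$. If $\rho\in L^{q'}$, then $\iint|\rho(x)\rho(y)|G(x-y)\dd x\dd y<\infty$, $G*\rho\in\Hs(\R)$, and $(G*\rho,\phi)=\int\rho\phi\dd x$ for all $\phi\in\Hs(\R)$.

(b) \emph{Points have zero capacity.} If $D\subset\R$ is open and $\partial D$ is finite, then $\Hs(D)$ consists of all $u\in\Hs(\R)$ vanishing a.e.\ outside $D$. In particular, $C_0^\infty(\R\setminus Z)$ is dense in $\Hs(\R)$ for every finite set $Z$.

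(c) \emph{Kelvin transform} (see \cite[Section 2]{FW12}). For $x_0\in\R$, the map $u\mapsto|x|^{-\beta}u(x_0+1/x)$ is an isometry of $\Hs(\R)$. It sends solutions of \eqref{pb0} in $D$ to solutions of \eqref{pb0} in $\{x\neq0:\ x_0+1/x\in D\}$.

(d) \emph{Interior regularity} (see \cite{Sil07,RS14b}). Let $u\in L^\infty(\R)$ solve $(-\Delta)^su=g$ in $D$. If $g$ is bounded, then $u\in C^\alpha_{\rm loc}(D)$ for all $\alpha<2s$. If $g\in C^\alpha_{\rm loc}(D)$, $0<\alpha<1$ and $\alpha+2s\neq1$, then $u\in C^{\alpha+2s}_{\rm loc}(D)$.

\subsection{Proof of Theorem~\ref{class}}\label{sec-class}
By (c), a solution in a half-line gives a solution in a bounded interval. We may thus assume that $D$ is either $\R$ or a bounded interval.

\step{1}{A solution $u$ of \eqref{pb0} in any open set $D'$ with finite boundary belongs to $L^\infty(\R)\cap C^1(D')$.}
This is a standard bootstrap, which we include for completeness. Let $w=G*|u|^{q-1}\geq0$. By (b), the function $\phi=(u-w)^+$ belongs to $\Hs(D')$, and
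\[
\|\phi\|_{\Hs}^2\leq(u-w,\phi)=\int\big(f(u)-|f(u)|\big)\phi\dd x\leq0 .
\]
The same applies to $-u$, so $|u|\leq w$. For $M>0$ we can write $w=T|u|+g$, where
\[
Tz=G*\big(|u|^{q-2}\mathbf 1_{\{|u|>M\}}\,z\big),\qquad g=G*\big(|u|^{q-1}\mathbf 1_{\{|u|\leq M\}}\big).
\]
Fix $r\in[q,\infty)$. By (a), $g\in L^q\cap L^r$. Since $|u|^{q-2}\in L^{1/(2s)}$, we can choose $M$ so large that $T$ has norm at most $1/2$ both on $L^q$ and on $L^r$. As $T$ preserves order, iterating $|u|\leq T|u|+g$ gives $|u|\leq\sum_{k\geq0}T^kg\in L^r$.

It follows that $|u|^{q-1}\in L^{q'}\cap L^m$ for some $m>1/(2s)$. Since $G\in L^q+L^{m'}$, the function $w$ is bounded, and so is $u$. Finally $f\in C^1(\R)$, so finitely many applications of (d) give $u\in C^1(D')$.

\step{2}{The conclusion holds if $u$ has no zero in $D$.}
Up to a change of sign, $u>0$ in $D$. If $D=\R$, then $u=G*u^{q-1}$ by (a). The positive solutions of this integral equation in $L^q_{\rm loc}(\R)$ are exactly the functions $W_{x_0,\eta}$, by \cite{CLO06,Li04}. If $D$ is a bounded interval, we contradict \cite[Corollary~1.3]{RS14}, which states that \eqref{pb0} has no positive bounded solution in a bounded star-shaped $C^{1,1}$ domain (see also \cite[Corollary~1.2]{FW12}).

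From now on we assume that $u(x_0)=0$ for some $x_0\in D$, and we prove that $u\equiv0$. Set
\[
v(x)=|x|^{-\beta}u(x_0+1/x).
\]
By (c), $v$ solves \eqref{pb0} in $\R\setminus K$, where $K=[k_1,k_2]$ is a compact interval, reduced to $\{0\}$ if $D=\R$. Let $Z=\{k_1,k_2\}$. By Step~1, $v$ is bounded and of class $C^1$ in $\R\setminus K$. As $v=0$ in $K$, it is of class $C^1$ in $\R\setminus Z$. Moreover, $u$ is $C^1$ near its zero $x_0$, and therefore
\begin{equation}\label{decay}
|v(x)|\leq C|x|^{-1-\beta}\qquad\text{for large }|x|.
\end{equation}

\step{3}{We have $v=G*\rho$, where $\rho\in L^{q'}(\R)$ equals $f(v)$ outside $K$ and satisfies}
\begin{equation}\label{moments}
\int_\R(1+|x|)^{2-\beta}|\rho(x)|\dd x<\infty,\qquad\int_\R\rho\dd x=0 .
\end{equation}
Define $\rho=f(v)$ in $\R\setminus K$, and
\[
\rho(x)=-C_s\int_{\R\setminus K}\frac{v(y)}{|x-y|^{1+2s}}\dd y\qquad\text{for }k_1<x<k_2 .
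\]
Then $(v,\phi)=\int\rho\phi\dd x$ for every $\phi\in C_0^\infty(\R\setminus Z)$. Since $v$ is bounded, $|\rho(x)|\leq C\dist(x,Z)^{-2s}$ in $K$. As $2sq'=4s/(1+2s)<1$, we get $\rho\in L^{q'}(\R)$. By (a), $v-G*\rho$ is orthogonal to $C_0^\infty(\R\setminus Z)$, and by (b) it vanishes.

By \eqref{decay}, for large $|x|$ we have $|\rho(x)|\leq C|x|^{-\mu}$, where
\[
\mu=(1+\beta)(q-1)=(2-\beta)+\frac{2-\beta}\beta>3-\beta ,
\]
because $\beta<1$. This proves the first claim in \eqref{moments}. For the second one, write
\[
|x|^\beta v(x)=\gamma_s\int_\R\frac{|x|^\beta}{|x-y|^\beta}\,\rho(y)\dd y
\]
and let $|x|\to\infty$. The region $|x-y|<|x|/2$ contributes $O(|x|^{1-\mu})=o(1)$. By dominated convergence, the contribution of its complement tends to $\gamma_s\int\rho\dd y$. The left-hand side tends to zero by \eqref{decay}, so $\int\rho\dd y=0$.

\step{4}{For every $X\in C_0^\infty(\R)$ vanishing on $Z$, we have}
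\begin{equation}\label{identity}
\iint\frac{\rho(x)\rho(y)}{|x-y|^{\beta}}\,k_X(x,y)\dd x\dd y=0,
\end{equation}
\emph{where}
\[
k_X(x,y)=\frac{X'(x)+X'(y)}2-\frac{X(x)-X(y)}{x-y}.
\]
Suppose first that $X$ vanishes in a neighbourhood of $Z$. Let $\varphi_\eps$ be a standard even mollifier, and set $G_\eps=G*\varphi_\eps$ and $v_\eps=v*\varphi_\eps=G_\eps*\rho$. Then $v_\eps\to v$ in $C^1$ on the support of $X$. Since $\rho=f(v)$ outside $K$ and $v=0$ in $K$,
\[
A_\eps:=\int_\R\rho\Big(Xv_\eps'+\frac1qX'v_\eps\Big)\dd x\ \underset{\eps\to0}\longrightarrow\ \frac1q\int_\R\big(X|v|^q\big)'\dd x=0 .
\]
On the other hand, $G_\eps$ is even and $1/q=\beta/2$. Symmetrizing in $x$ and $y$, we find
\begin{multline*}
A_\eps=\frac12\iint\rho(x)\rho(y)\Big[\big(X(x)-X(y)\big)G_\eps'(x-y)\\
+\frac\beta2\big(X'(x)+X'(y)\big)G_\eps(x-y)\Big]\dd x\dd y .
\end{multline*}
The function $G_\eps(z)=\eps^{-\beta}G_1(z/\eps)$ satisfies $|G_\eps(z)|+|zG_\eps'(z)|\leq C|z|^{-\beta}$, uniformly in $\eps$. Thus the bracket is bounded by $C|x-y|^{-\beta}$. Since $zG'(z)=-\beta G(z)$, it converges to $\beta G(x-y)k_X(x,y)$ for $x\neq y$. By (a) and dominated convergence, \eqref{identity} follows.

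For a general $X$, fix $\chi\in C_0^\infty(\R)$ equal to $1$ near the origin, and apply the above to
\[
X_\delta(x)=X(x)\prod_{z\in Z}\Big(1-\chi\Big(\frac{x-z}\delta\Big)\Big).
\]
Because $X$ vanishes on $Z$, the derivatives $X_\delta'$ are bounded uniformly as $\delta\to0$. Hence the kernels $k_{X_\delta}$ are uniformly bounded, and they converge to $k_X$ a.e. We conclude again by (a) and dominated convergence.

\step{5}{The cubic vector field gives}
\begin{equation}\label{cubic}
\iint\rho(x)\rho(y)\,|x-y|^{2-\beta}\dd x\dd y=0 .
\end{equation}
The kernel $k_X(x,y)$ is the error in the trapezoidal rule for the mean value of $X'$ between $x$ and $y$. Therefore
\begin{equation}\label{trap}
k_X(x,y)=\frac{(x-y)^2}{12}\,X'''(\zeta)\qquad\text{for some $\zeta$ between $x$ and $y$.}
\end{equation}
Apply \eqref{identity} to $X_R(x)=x(x-k_1)(x-k_2)\chi(x/R)$, with $R\geq1$. The third derivatives $X_R'''$ are bounded uniformly in $R$, and on any given compact set they are equal to $6$ for large $R$. By \eqref{trap}, we have $|k_{X_R}(x,y)|\leq C|x-y|^2$ and $k_{X_R}(x,y)\to\frac12|x-y|^2$ as $R\to\infty$. The first property in \eqref{moments} allows us to pass to the limit, and we obtain \eqref{cubic}.

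\step{6}{Completion of the proof.}
Since $0<2-\beta<2$, there is a constant $c>0$ such that
\[
|z|^{2-\beta}=c\int_\R\frac{1-\cos(z\xi)}{|\xi|^{3-\beta}}\dd\xi\qquad\text{for all }z\in\R .
\]
We insert this classical formula in \eqref{cubic}. By \eqref{moments}, Fubini's theorem applies and the constant term drops out. We are left with
\[
0=-c\int_\R\Big|\int_\R e^{-ix\xi}\rho(x)\dd x\Big|^2\frac{\dd\xi}{|\xi|^{3-\beta}} .
\]
Thus $\rho=0$, so that $v=0$ and $u=0$. \qed

\subsection{Proof of Theorem~\ref{main}}
We prove the decomposition first, and then its converse.

\step{1}{All profiles are standard bubbles.}
Apply Theorem~\ref{PP}. By Theorem~\ref{class}, none of the profiles lives in a half-line, and $u^{(j)}=\epsilon_jW_{y_j,\eta_j}$ for $1\leq j\leq J$. We replace $x_n^{(j)}$ by $x_n^{(j)}+\lambda_n^{(j)}y_j$ and $\lambda_n^{(j)}$ by $\eta_j\lambda_n^{(j)}$. This preserves \eqref{orth} and gives \eqref{dec} and \eqref{level}.

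The functions $(\lambda_n^{(j)})^{\beta/2}u_n(x_n^{(j)}+\lambda_n^{(j)}\,\cdot\,)$ now converge weakly to $\epsilon_jW$, and they vanish outside the interval $(\Omega-x_n^{(j)})/\lambda_n^{(j)}$. If the quotient in \eqref{far} were bounded along a subsequence, then $W$ would vanish on a half-line, which is false. This proves \eqref{far}. In particular, $x_n^{(j)}\in\Omega$ for large $n$.

\step{2}{Every configuration occurs.}
Given data as in the converse statement, set
\[
g_n^0=u^{(0)},\qquad g_n^j=\epsilon_jW_{x_n^{(j)},\lambda_n^{(j)}},\qquad z_n=\sum_{j=0}^Jg_n^j .
\]
Approximating $W$ in $\Hs(\R)$ by functions in $C_0^\infty(\R)$ and using \eqref{far}, we see that $\dist(z_n,\Hs(\Omega))\to0$. Hence the orthogonal projection $u_n$ of $z_n$ onto $\Hs(\Omega)$ satisfies \eqref{dec}.

We assign to $g_n^0$ the centre $0$ and the scale $1$, so that \eqref{orth} holds for all distinct $i,j\in\{0,\dots,J\}$. We claim that
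\begin{equation}\label{inter}
\big\|\,|g_n^i|^{q-2}g_n^j\,\big\|_{L^{q'}}\to0\qquad\text{for }i\neq j .
\end{equation}
By H\"older's inequality and density in $L^q$, it suffices to check this for bounded profiles with compact support. Along a subsequence on which the two scales are comparable, the supports are eventually disjoint. In any case the norm is bounded by a constant times a positive power of the ratio between the smaller and the larger scale. The claim follows.

From \eqref{inter} and the elementary inequality $|f(\sum_jt_j)-\sum_jf(t_j)|\leq C\sum_{i\neq j}|t_i|^{q-2}|t_j|$, we get $f(z_n)-\sum_jf(g_n^j)\to0$ in $L^{q'}$. Also, for $j\geq1$ we have $g_n^j\rightharpoonup0$ in $\Hs(\R)$, hence $g_n^j\to0$ in $L^2(\Omega)$. Using the equations for $u^{(0)}$ and $W$, we obtain
\[
\langle d\E(u_n),\phi\rangle=\int_\Omega\Big(\sum_{j=0}^Jf(g_n^j)-f(z_n)-\lambda\sum_{j=1}^Jg_n^j\Big)\phi\dd x+o(1)=o(1),
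\]
uniformly for $\phi$ in the unit ball of $\Hs(\Omega)$. Finally, \eqref{inter} gives $\int|u_n|^q\dd x\to\int|u^{(0)}|^q\dd x+J\int W^q\dd x$. Therefore
\[
\E(u_n)=\frac12\langle d\E(u_n),u_n\rangle+s\int_\Omega|u_n|^q\dd x\to\E(u^{(0)})+Jc_* .
\]

\step{3}{The levels where compactness fails.}
A sequence satisfying \eqref{dec} and \eqref{orth} converges weakly to $u^{(0)}$, and by the previous computation it has a strongly convergent subsequence if and only if $J=0$. Admissible parameters exist for every $J$: take $J$ distinct fixed points of $\Omega$ and $\lambda_n^{(j)}=1/n$. This identifies the levels at which the Palais-Smale condition fails. If $\lambda=0$, then $u^{(0)}=0$ by Theorem~\ref{class}(ii). \qed

\section{Radial profiles in higher dimension}

Let now $N\geq2$, and set
\[
a=\frac N2-s,\qquad b=\frac N2+s,\qquad q=2^*=\frac Na,\qquad f(t)=|t|^{q-2}t .
\]
We write radial functions as $u(x)=|x|^{-a}v(\log|x|)$. The Mellin transform diagonalizes the $\Hs$-norm (see \cite{Yaf99}), in the sense that
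\[
\|u\|_{\Hs}^2=|S^{N-1}|\,B(v,v),\qquad B(v,w):=\int_\R\Theta(i\xi)\,\hat v(\xi)\overline{\hat w(\xi)}\dd\xi .
\]
Here $\hat v(\xi)=(2\pi)^{-1/2}\int e^{-i\xi t}v(t)\dd t$, and
\[
\Theta(z)=4^s\,\frac{\Gamma(\frac{b+z}2)\,\Gamma(\frac{b-z}2)}{\Gamma(\frac{a+z}2)\,\Gamma(\frac{a-z}2)} .
\]
The function $\Theta$ is holomorphic in the strip $|\operatorname{Re}z|<b$. By Stirling's formula it is $O((1+|z|)^{2s})$ in closed substrips, and $\Theta(i\xi)$ is comparable to $(1+\xi^2)^s$ for real $\xi$.

Let $H$ be the space of real functions in $H^s(\R)$ supported in $(-\infty,0]$. It is the closure of $C_0^\infty(-\infty,0)$, and multiplication by $e^{\sigma t}$ is bounded on it for every $\sigma>0$. A radial solution of \eqref{pb0} in the unit ball corresponds to a function $v\in H$ such that
\begin{equation}\label{EF}
B(v,w)=\int_\R f(v)\,w\dd t\qquad\text{for all }w\in H .
\end{equation}

\subsection{Proof of Theorem~\ref{radial}}
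We have to show that \eqref{EF} forces $v=0$.

\step{1}{The derivative $v'$ belongs to $H$.}
As in \cite[Section 2]{RS14}, we test the equation with inward dilations of $u$. For $h>0$, the function $v_h=v(\cdot+h)$ lies in $H$. With $F(t)=|t|^q/q$, we have $B(v_h,v_h)=B(v,v)$ and $\int F(v_h)\dd t=\int F(v)\dd t$. Hence \eqref{EF} gives
\begin{align*}
\frac12B(v_h-v,v_h-v)&=B(v,v-v_h)=\int_\R\big[F(v_h)-F(v)-f(v)(v_h-v)\big]\dd t\\
&\leq C\int_\R(|v|+|v_h|)^{q-2}|v_h-v|^2\dd t\leq C\|v_h-v\|_{L^q}^2 ,
\end{align*}
with constants independent of $h$. Since $\frac12-\frac1q=\frac sN$, the space $H^{s/N}(\R)$ embeds in $L^q(\R)$. Thus $\|v_h-v\|_{H^s}\leq C\|v_h-v\|_{H^{s/N}}$. As $s/N<s$, the high frequencies on the right can be absorbed on the left. For some $R$ independent of $h$, we get
\[
\|v_h-v\|^2_{H^s}\leq C\int_{|\xi|\leq R}|e^{ih\xi}-1|^2|\hat v(\xi)|^2\dd\xi\leq Ch^2 .
\]
Therefore $v'\in H^s(\R)$, and clearly $v'$ is supported in $(-\infty,0]$.

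\step{2}{Let $0<\sigma<b$ and $w=e^{\sigma t}v$. Then}
\begin{equation}\label{mellin}
\int_\R m(\xi)|\hat w(\xi)|^2\dd\xi=0,\qquad m(\xi):=\operatorname{Re}\Big[\Theta(-\sigma+i\xi)\Big(-i\xi-\frac{2s\sigma}N\Big)\Big].
\end{equation}
For real $\phi,\psi\in C_0^\infty(-\infty,0)$, moving the line of integration from $\R$ to $\R+i\sigma$ yields
\[
B(\phi,e^{2\sigma t}\psi)=\int_\R\Theta(-\sigma+i\xi)\,\widehat{e^{\sigma t}\phi}(\xi)\,\overline{\widehat{e^{\sigma t}\psi}(\xi)}\dd\xi .
\]
By density this holds for all $\phi,\psi\in H$. By Step~1 we may choose $\phi=v$ and $\psi=v'+\frac{2\sigma}qv$. According to \eqref{EF}, the left-hand side is then $\int(e^{2\sigma t}F(v))'\dd t=0$. Since $e^{\sigma t}\psi=w'-\frac{2s\sigma}Nw$, taking real parts gives \eqref{mellin}.

\step{3}{For $\sigma=\max\{a,1\}$, we have $m(\xi)>0$ for all $\xi\neq0$.}
Note that $\sigma<b$ and $\sigma<N$, because $N\geq2$. As $m$ is even, we may take $\xi=2\eta$ with $\eta>0$. Set $t_0=(a-\sigma)/2$, so that
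\[
\Theta(-\sigma+2i\eta)=4^s\,\frac{\Gamma(t_0+s+i\eta)}{\Gamma(t_0+i\eta)}\cdot\frac{\Gamma(t_0+\sigma+s-i\eta)}{\Gamma(t_0+\sigma-i\eta)}\neq0 .
\]
By the series for the digamma function, the derivative of $t\mapsto\arg\Gamma(t+i\eta)$ is
\[
p(t)=\sum_{k\geq0}g(t+k),\qquad\text{where }\ g(t)=\frac\eta{t^2+\eta^2}.
\]
Hence an argument of $\Theta(-\sigma+2i\eta)$ is given by
\[
\alpha=\int_{t_0}^{t_0+s}\big[p(t)-p(t+\sigma)\big]\dd t .
\]
The function $p$ is decreasing on $[0,\infty)$, and $p(t)-p(t+1)=g(t)$. We claim that
\begin{equation}\label{angle}
\arctan\frac s\eta=\int_0^sg\dd t\leq\alpha<\pi .
\end{equation}

If $a\leq1$, then $\sigma=1$ and $\alpha$ is the integral of $g$ over $[t_0,t_0+s]$. This interval contains the origin, since $t_0\leq0<(b-1)/2=t_0+s$. As $g$ is even, decreasing on $[0,\infty)$ and has total integral $\pi$, we get \eqref{angle}.

If $a>1$, then $\sigma=a$ and $t_0=0$. The lower bound in \eqref{angle} follows from $p(t)-p(t+a)\geq g(t)$ for $t\geq0$. For the upper bound, observe that
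\[
\alpha=-\int_0^s\!\!\int_0^ap'(t+\tau)\dd\tau\dd t
\]
is symmetric in $a$ and $s$, and increasing in both. Since $\min\{a,s\}\leq2$,
\[
\alpha\leq\int_0^\infty\big[p(t)-p(t+2)\big]\dd t=\int_0^\infty\big[g(t)+g(t+1)\big]\dd t<\pi .
\]
This proves \eqref{angle}. Consequently $\sin\alpha>0$ and $\cot\alpha\leq\eta/s$, and thus
\begin{align*}
m(2\eta)&=2\,|\Theta(-\sigma+2i\eta)|\,\sin\alpha\,\Big(\eta-\frac{s\sigma}N\cot\alpha\Big)\\
&\geq2\eta\,|\Theta(-\sigma+2i\eta)|\,\sin\alpha\,\Big(1-\frac\sigma N\Big)>0 .
\end{align*}
In view of \eqref{mellin} we conclude that $w=0$, and hence $v=0$. \qed

\end{document}
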